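\documentclass[nofootinbib,11pt,onecolumn,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\sgn}{\operatorname{sign}}

\begin{document}

\title{Critical Fatigue in Quenched Excitable Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the single-pattern dynamics of an attractor network with fast synaptic fatigue on quenched random graphs of large mean degree. The known critical fatigue, obtained by averaging the wiring, is the reciprocal of the mean of a local load. We prove it correct under an explicit moment condition, and show that on scale-free networks the mean must be replaced by the median. For degree exponents $2<\gamma<\alpha+2$, where $\alpha$ sets the growth of fatigue with the field, the averaged theory has a threshold that vanishes with network size. The true threshold is instead an explicit constant times $\langle k\rangle^{1-\alpha/(\gamma-2)}$. Below it, at zero temperature, the hubs oscillate while the pattern is restored every second step for all time. We also derive the exact map that replaces the mean-field one in this range at any temperature.
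\end{abstract}

\maketitle

Neural tissue has to hold a pattern of activity, and it also has to let go of it. Attractor networks account for the first ability \cite{Hopfield}. Synapses that weaken under heavy use offer a mechanism for the second, since enough fatigue turns a stored pattern into a transient or an oscillation \cite{Tsodyks,Pantic}. How much is enough depends on the wiring. Johnson, Marro and Torres \cite{JMT} replaced the adjacency matrix by its average over realizations and found that, at zero temperature, a memory gives way at
\begin{equation}
\Phi_0=1-\langle k\rangle^{\alpha+1}/\langle k^{\alpha+1}\rangle. \label{phi0}
\end{equation}
Here $k$ is the degree, $\Phi=1$ means no fatigue, and $\alpha>0$ is the power with which fatigue grows with the local field. For a degree distribution $p(k)\propto k^{-\gamma}$ with $2<\gamma\le\alpha+2$, the denominator diverges with the number of nodes. Any amount of fatigue should then destabilize a large scale-free network.

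Heterogeneous mean-field theory has remained the main tool for this and related models \cite{Johnson,Franciscis,diVolo}, including recent work on networks with feedback \cite{Poggialini}. Quenched graphs have been treated for fixed couplings, by cavity and generating-functional methods \cite{Giuraniuc,Hatchett,Neri}, and such dynamics closes on a few averages at high connectivity \cite{Ferreira}. On the other hand, the average degree of a node's neighbors is known to have stable fluctuations on scale-free graphs, with mean and median far apart \cite{Yao,Stegehuis}. Stable local fields also arise when heavy-tailed couplings are imposed from the start \cite{Cizeau,Kusmierz}. We know of no solution of the fatigue model on quenched graphs, where the large couplings depend on an activity that they themselves control.

Here we give one. We first prove when Eq.~(\ref{phi0}) holds. We then show that it fails throughout $2<\gamma\le\alpha+2$ in the thermodynamic limit. The correct threshold, Eq.~(\ref{median}), and the exact dynamics, Eq.~(\ref{map}), are our main results.

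Consider $N$ nodes $s_i=\pm1$ with degrees $k_i\ge1$, and pair their half-edges uniformly at random. Let $\epsilon_{ij}$ count the edges between $i$ and $j$, with loops counted twice. Write $d=\langle k\rangle$ and $\kappa_i=k_i/d$. We need two averages of a quantity $y$ defined on nodes,
\[
[y]=\frac{1}{dN}\sum_i k_iy_i,\qquad (Ay)_i=\frac1{k_i}\sum_j\epsilon_{ij}y_j .
\]
They satisfy $[Ay]=[y]$. For a condition on nodes, brackets denote the degree-weighted fraction that meets it.

One pattern is stored, and a change of signs makes it $s_i\equiv1$. The network starts there. We follow the overlap $m=N^{-1}\sum_is_i$, the weighted overlap $\mu=[s]$ and the local overlaps $r=As$. Put $g=1-\Phi>0$, absorbing a factor $(1+1/N)^{-1}$. In units of $d/N$, the effective field of Ref.~\cite{JMT} is
\begin{equation}
H_i=\kappa_ir_i-\sum_j\epsilon_{ij}w_j|r_j|^\alpha s_j,\qquad w_j=g\kappa_j^\alpha/d. \label{field}
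\end{equation}
All nodes are updated in parallel and independently, with $s_i(t+1)$ having mean $f(H_i(t))$. Here $f(x)=\tanh(x/\theta)$ and $\theta=NT/d$ is the scaled temperature. At $\theta=0$ we take $f=\sgn$.

Define the \emph{load} of node $i$ as $X_i=(A\kappa^\alpha)_i$. Since $|r_j|\le1$,
\begin{equation}
H_i\ge\kappa_i(r_i-gX_i), \label{lower}
\end{equation}
with equality at $t=0$. On any graph $[X]=\langle\kappa^{\alpha+1}\rangle$, so Eq.~(\ref{phi0}) says that the threshold is $g_0=1/[X]$.

We call the pattern \emph{retained} if $\inf_t\mu(t)>0$. We call $g_c=1-\Phi_c$ the \emph{critical fatigue} if the following holds at $\theta=0$, for each fixed ratio $g/g_c$ and all large $d$: the pattern is retained when the ratio is below one, and is not when it is above one. In the mean-field map this definition gives $g_0$.

It is useful to begin with an estimate that holds for all configurations at once, as is done for majority dynamics on expanders \cite{Mossel}. Let $L=dN$. Suppose that a function of a uniform pairing of $L$ points changes by at most $c$ when two pairs are switched. It then deviates from its mean by $z$ or more with probability at most $2\exp(-z^2/Lc^2)$ \cite{Wormald}.

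Apply this to $Q=\sum_{ij}\epsilon_{ij}a_iy_j$ with $a,y\in\{\pm1\}^N$, for which $c=8$. Its mean is $(L^2[a][y]-L[ay])/(L-1)$, which is within $2$ of $L[a][y]$. Take $z=12\sqrt{LN}$, sum over the $4^N$ choices of $(a,y)$, and maximize over $a$. With probability at least $1-2e^{-N/2}$,
\begin{equation}
\big[\,|Ay-[y]|\,\big]\le b\equiv14/\sqrt d\qquad\text{for all }y\in[-1,1]^N, \label{mix}
\end{equation}
where convexity extends the bound from the corners of the cube.

A first consequence is a proof of the map of Ref.~\cite{JMT} for light tails. Let $N,d\to\infty$ with $g$ bounded and $\kappa^{\alpha+1}$ uniformly integrable. We have $H=\kappa Ay$ with $y=(1-g\kappa^\alpha|r|^\alpha)s$. Splitting $y$ at $\kappa=K$ gives
\[
\big[\,|Ay-[y]|\,\big]\le(1+gK^\alpha)b+2\big[(1+g\kappa^\alpha)\mathbf 1_{\kappa>K}\big].
\]
By Eq.~(\ref{mix}) and uniform integrability, $|r|^\alpha$ may also be replaced by $|\mu|^\alpha$ in $[y]$. Uniformly over configurations, therefore,
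\[
N^{-1}\sum_i\big|H_i-\kappa_i\big(\mu-g|\mu|^\alpha[\kappa^\alpha s]\big)\big|\to0 .
\]
This is the mean-field expression for the field. For fixed $\theta>0$ the function $f$ is Lipschitz, and the law of large numbers gives that map at each step.

A second consequence needs no assumption on the degrees. Let $\theta=0$, $0<\eta<1$ and $\delta=[gX>1-\eta]$. Suppose $\mu(t)\ge1-\eta/2$. By Eq.~(\ref{lower}), every node with $gX_i\le1-\eta$ and $|r_i-\mu|<\eta/2$ has a positive field. By Eq.~(\ref{mix}), the other nodes have weighted fraction at most $\delta+2b/\eta$. Induction yields
\begin{equation}
2\delta+4b/\eta\le\eta/2\quad\Longrightarrow\quad\mu(t)\ge1-2\delta-4b/\eta\quad\text{for all }t. \label{keep}
\end{equation}
In the other direction, $\mu(1)$ has mean $[\sgn(1-gX)]$. Hence, whenever $N,d\to\infty$ and $X$ concentrates on one value in relative terms, $g_c$ is the reciprocal of that value. A count over pairings \cite{note1} shows that $[(X-[X])^2]$ has expectation $O(\langle\kappa^{2\alpha+1}\rangle/d)$. We conclude:

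(I) \emph{If $N\to\infty$ and $\langle k^{2\alpha+1}\rangle/\langle k^{\alpha+1}\rangle^2\to0$, then Eq.~(\ref{phi0}) gives the critical fatigue of the quenched network, with probability tending to one.}

The hypothesis forces $d\to\infty$, by the Cauchy--Schwarz inequality. It covers the bimodal networks of Ref.~\cite{JMT} at large $d$. For a power law on $k_0\le k\le k_m$ with $2<\gamma<\alpha+2$, it reads $(k_m/k_0)^{\gamma-2}\ll k_0$. With the natural cutoff $k_m=k_0N^{1/(\gamma-1)}$, this restricts the size to $N\ll k_0^{(\gamma-1)/(\gamma-2)}$.

Larger networks are our concern from now on. We take the thermodynamic limit first: $N\to\infty$, with the empirical degree distribution and its mean converging to $p(k)$ and $d<\infty$. The neighborhood of a node chosen proportionally to its degree then converges to a random tree \cite{Hofstad}. Its root $o$ has $k_o$ children, every other node $j$ has $k_j-1$, and all degrees are independent with law $q(k)=kp(k)/d$. Brackets become expectations at the root \cite{note2}. In particular,
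\begin{equation}
\mu(t)=\E s_o(t),\qquad m(t)=\E\{s_o(t)/\kappa_o\},\qquad \E|r_o(t)-\mu(t)|\le b\quad\text{for all }t. \label{tree}
\end{equation}

That Eq.~(\ref{phi0}) can fail is seen from a bootstrap percolation argument of the kind used in Ref.~\cite{Balogh}. Let $\theta=0$ and suppose that all degrees are at least $3$. Remove each node for which $g\kappa_j^\alpha\ge1/2$, or for which the sum of $g\kappa_l^\alpha$ over its children is at least $1/2$. The probability of this is at most its value $e(g)$ at the root, and $e(g)\to0$ as $g\to0$. Then repeatedly remove every node $j$ that has lost at least $k_j/2$ children.

A binomial variable with parameters $k\ge3$ and $\delta$ reaches $h=\lceil k/2\rceil$ with probability at most $\delta^2k(k-1)/h(h-1)\le6\delta^2$. The removal probabilities in successive rounds thus obey $\delta_{n+1}\le e+6\delta_n^2$, and they stay below $2e$ if $e\le1/24$. Suppose the root survives. Each node of its surviving cluster has a strict majority of its neighbors in the cluster, and the sum of $g\kappa^\alpha$ over its neighbors is less than one. By Eq.~(\ref{field}) the cluster never flips. Hence:

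(II) \emph{For any $p(k)$ with finite mean and minimum degree at least $3$, and all small $g$, one has $\mu(t)\ge1-4e(g)$ for all $t$ at $\theta=0$. The pattern thus survives a positive fatigue even when $\langle k^{\alpha+1}\rangle=\infty$ and $\Phi_0=1$.}

To locate the threshold, take $p(k)\propto k^{-\gamma}$ for $k\ge k_0$, with $\gamma>2$, and let $k_0\to\infty$, which is the same as $d\to\infty$. Uniformly in $x\ge k_0$, we have $q(k\ge x)=(1+O(1/k_0))(k_0/x)^{\gamma-2}$. So $\kappa_o$ converges in law to a variable $\kappa$ with
\[
\Pr(\kappa>x)=(\kappa_0/x)^{\gamma-2},\qquad x\ge\kappa_0\equiv(\gamma-2)/(\gamma-1).
\]
If $\gamma>\alpha+2$, the weak law of large numbers gives $X_o\to\E\kappa^\alpha$, and so $g_c=g_0$ by Eq.~(\ref{keep}). If $\gamma=\alpha+2$, the weak law for tails of order $1/x$ gives $X_o/(\kappa_0^\alpha\ln d)\to1$, and so $g_c=1/(\kappa_0^\alpha\ln d)$.

The load does not concentrate in the remaining range, which for $\alpha=2$ is $2<\gamma<4$. There we set
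\[
\lambda=(\gamma-2)/\alpha\in(0,1),\qquad g=G\,\kappa_0^{-\alpha}d^{\,1-1/\lambda},
\]
and keep $G>0$ and $\theta$ fixed. Below, $C$ denotes constants independent of $d$ and $t$. The tail of $q$ gives
\begin{equation}
d\,q(w>x)\to(G/x)^\lambda,\qquad d\,q(w\ge x)\le Cx^{-\lambda},\qquad d\,\E\{w\mathbf 1_{w<x}\}\le Cx^{1-\lambda}. \label{tail}
\end{equation}
Take $n$ independent children, with $n,d\to\infty$ in any manner. The numbers $(d/n)^{1/\lambda}w_l$ converge to a Poisson process with a mean of $(G/x)^\lambda$ points above $x$. Their sum converges jointly with them, because small terms are controlled by their mean. Its limit is $GS$, where $S$ is the positive stable variable with $\E e^{-zS}=\exp\{-\Gamma(1-\lambda)z^\lambda\}$. Since $gX_o=\kappa_o^{-1}\sum_{j}\epsilon_{oj}w_j$, it follows that
\begin{equation}
gX_o\to GY\ \text{ in law},\qquad Y=\kappa^{1/\lambda-1}S, \label{Y}
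\end{equation}
with $\kappa$ and $S$ independent.

This settles the first time step. Later steps depend on the \emph{$x$-hubs}, by which we mean the neighbors $j$ of the root with $w_j\ge x$. They have $\kappa_j\ge c\,d^{1/(\gamma-2)}\to\infty$ for some $c>0$. Given $k_o$, their expected number is at most $C\kappa_ox^{-\lambda}$. So a property that fails with probability $o(1)$ given $k_j$, uniformly over their degrees, holds for all of them with probability tending to one. By Eq.~(\ref{tail}), the other neighbors have expected total weight at most $C\kappa_ox^{1-\lambda}$, which is negligible as $x\to0$. The key fact is that the hubs oscillate, however small $G$ is.

(III) \emph{Fix $x>0$ and $t$. With probability tending to one as $d\to\infty$, every $x$-hub has $s_j(\tau)=(-1)^\tau$ for $\tau\le t$. At $\theta=0$ this holds for all $\tau$ simultaneously.}

The reason is that a hub's field is dominated by its heaviest neighbors, which in turn keep their own neighborhoods polarized. To prove it, we first count the children that carry nearly half of the total weight or more. In the Poisson limit, the Mecke formula shows that the mean number of points whose share of the sum exceeds $y$ is
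\[
\Big(\frac{1-y}{y}\Big)^\lambda\E S^{-\lambda}=\Big(\frac{1-y}{y}\Big)^\lambda\frac{\sin\pi\lambda}{\pi\lambda},
\]
a known property of stable jumps \cite{Pitman}. At $y=1/2$ this is less than one. Fix $\eta\in(0,1/12)$ so that its value $c_*$ at $y=1/2-2\eta$ is still less than one. Put $\rho=(1-\eta)^{1/\alpha}$, and fix $R>0$ with $f(R)\ge1-(1-\rho)/4$.

For a non-root node $j$ we make three definitions. Node $j$ \emph{commands} its child $l$ if
\[
(1-\eta)w_j\ge R+\kappa_l+\sum_{l'\text{ child of }l}w_{l'} .
\]
It is \emph{strong} if all but at most $(1-\rho)k_j/4$ of its neighbors are children that it commands. It is \emph{driven} by a set $\mathcal G$ if, with sums over its children,
\[
(1-\eta)\sum_{l\in\mathcal G}w_l\ge3\kappa_j+\sum_{l\notin\mathcal G}w_l .
\]
Let $\mathcal G_0$ contain all non-root nodes, and let $\mathcal G_{n+1}$ be the set of strong nodes driven by $\mathcal G_n$. These sets decrease. Since degrees are finite, a node driven by every $\mathcal G_n$ is driven by $\mathcal G=\bigcap_n\mathcal G_n$. Every member of $\mathcal G$ is therefore strong and driven by $\mathcal G$. Membership of $\mathcal G_n$ depends only on a node's own subtree.

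Fix $K\ge x$, and let $\delta_n$ be the supremum of $\Pr(j\notin\mathcal G_n\mid k_j)$ over degrees with $w_j\ge K$. The variable $\kappa_l+\sum w_{l'}$ is tight as $d\to\infty$. By Markov's inequality, a node with $w_j\ge K$ fails to be strong with probability at most $e_K+o(1)$, where $e_K\to0$ as $K\to\infty$.

Now take any $j$ with $w_j\ge x$. Let $\Sigma$ be the total weight of its children, and $\Lambda$ the total weight of those with $w_l<K$. Let $B$ be the share of $\Sigma$ carried by children with $w_l\ge K$ that lie outside $\mathcal G_n$. Then $j$ is driven by $\mathcal G_n$ provided that
\[
3\kappa_j+2\Lambda\le\eta\Sigma\qquad\text{and}\qquad B<1/2-\eta .
\]
The first condition fails with probability $o(1)$, because $\E\Lambda\le C\kappa_jK^{1-\lambda}$, $\Sigma/\kappa_j^{1/\lambda}\to GS$ and $\kappa_j\to\infty$.

For the second condition, fix the children's degrees and let $\sigma_l=w_l/\Sigma$. The children contribute to $B$ independently, each with probability at most $\delta_n$. If $B\ge1/2-\eta$, there are two cases.

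In the first, some contributor has $\sigma_l>1/2-2\eta$. There are at most two children with so large a share, and their mean number tends to $c_*$. This case has probability at most $c_*\delta_n+o(1)$.

In the second, all contributors have smaller shares. The sum of $\sigma_l\sigma_{l'}$ over ordered pairs of distinct contributors is then at least $B(B-1/2+2\eta)\ge\eta/4$. Its mean is at most $\delta_n^2$, so this case has probability at most $4\delta_n^2/\eta$.

Uniformly in $n$ and $k_j$, we obtain
\begin{equation}
\Pr(j\text{ not driven by }\mathcal G_n\mid k_j)\le c_*\delta_n+4\delta_n^2/\eta+o(1). \label{rec}
\end{equation}
Choose any $\delta>0$ with $4\delta/\eta\le(1-c_*)/3$, then $K$ with $e_K\le(1-c_*)\delta/3$, and then $d$ large. Since $\delta_0=0$, induction gives $\delta_n\le\delta$ for all $n$, and the right side of Eq.~(\ref{rec}) is at most $\delta$. As $\delta$ can be arbitrarily small, all $x$-hubs are driven by $\mathcal G$ with probability tending to one. The bound on large shares plays the role of the condition on vulnerable nodes in threshold cascades \cite{Watts}.

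Consider such a hub $j$, and the cluster formed by $j$ and the descendants joined to it through $\mathcal G$. We may assume $w_o\le\kappa_j$, since $w_o\to0$ in probability. Let $\theta=0$. If a strong node $v$ has $|r_v(\tau)|\ge\rho$, every child $l$ that it commands has $s_vH_l\le-R$. These children all take the value $-s_v(\tau)$, so $|r_v(\tau+1)|\ge\rho$. Strong nodes therefore have $|r_v|^\alpha\ge1-\eta$ forever.

Suppose now that the whole cluster has the value $(-1)^\tau$ at time $\tau$, as it does at $\tau=0$. For $v$ in the cluster, Eq.~(\ref{field}) gives
\[
(-1)^\tau H_v\le\kappa_v-3\kappa_v+\kappa_v=-\kappa_v .
\]
The three terms bound the first term of Eq.~(\ref{field}), the fatigue from the children, and the fatigue from the parent. The parent's contribution is at most $w_o$ if $v=j$. Otherwise it is nonpositive, because the parent is in the cluster. So the whole cluster flips, which proves (III) at $\theta=0$.

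At $\theta>0$ either step can fail. A commanded child disobeys with probability at most $(1-\rho)/8$. By Hoeffding's inequality, the first step fails at a given node and time with probability at most $\exp\{-(1-\rho)^2k_v/32\}$. The second fails with probability at most $\exp(-2\kappa_v/\theta)$. Every cluster node has $w_v\ge\min(x,R)$, so both bounds are smaller than any power of $1/d$.

Up to time $t$, only failures within distance $t$ of $j$ matter. That ball has at most a fixed power of $d$ nodes, with probability tending to one. Indeed, among $d^a$ nodes, none has degree above $d^{1+(a+1)/(\gamma-2)}$ except with probability $O(1/d)$, and this can be applied to each generation in turn. A union bound completes the proof of (III).

We also need to pass from typical nodes to the neighbors of hubs. Let $0\le\phi_i\le2$ depend on a finite neighborhood of $i$ and its history, and let $n_i=\sum_j\epsilon_{ij}\mathbf 1_{w_j\ge x}$. By symmetry of $\epsilon_{ij}$,
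\[
\sum_{ij}\epsilon_{ij}\mathbf 1_{w_j\ge x}(A\phi)_j=\sum_in_i\phi_i .
\]
Dividing by $N$ and letting $N\to\infty$ gives
\begin{equation}
\E\Big\{\kappa_o^{-1}\sum_{x\text{-hubs}}(A\phi)_j\Big\}=\E\{n_o\phi_o/\kappa_o\}\le C_x(\E\phi_o^2)^{1/2}. \label{transfer}
\end{equation}
The last step uses Eq.~(\ref{tail}) and the fact that $n_o$ is binomial given $k_o$. Thus, if $\phi_o\to0$ in probability, the average of $\phi$ around every $x$-hub does so too.

The zero-temperature dynamics now follows. The variable $Y$ has a positive density on $(0,\infty)$, so it has a unique median. Put $G_c=1/\med Y$ and $\beta=2\Pr(GY<1)-1$. By Eq.~(\ref{Y}), $\mu(1)\to\beta$. This is negative for $G>G_c$, and the pattern is not retained.

Let $G<G_c$, so that $\beta>0$. All errors in this paragraph are uniform in $t$. Suppose that $t$ is odd and $\mu(t)\ge\beta/2$. By (III), the $x$-hubs are at $-1$, so their fatigue terms in $H_o$ are nonnegative. By Eq.~(\ref{tree}), on letting $x\to0$,
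\[
H_o(t)\ge\kappa_o\beta/2-o(1)\quad\text{in probability}.
\]
Hence $\mu(t+1)\ge1-\varepsilon_d$, with $\varepsilon_d\to0$ independent of $t$. Suppose instead that $t$ is even and $\mu(t)\ge1-\varepsilon_d$. Then Eqs.~(\ref{lower}), (\ref{tree}) and (\ref{Y}) give $\mu(t+1)\ge\beta-o(1)\ge\beta/2$. For large $d$ the induction closes, and the pattern is retained.

At even times, moreover, Eq.~(\ref{transfer}) with $\phi=1-s(t)$ shows that $r_j(t)\to1$ at the $x$-hubs. Together with (III), this gives $H_o(t)-H_o(0)\to0$ in probability. Since $GY\ne1$ almost surely, the root repeats its first step. We have proved:

(IV) \emph{For every $\gamma>2$, the critical fatigue in the thermodynamic limit is asymptotic to $1/\med X_o$. For $2<\gamma<\alpha+2$ it is}
\begin{equation}
1-\Phi_c=\frac{1}{\med Y}\Big(\frac{\gamma-1}{\gamma-2}\Big)^{\alpha}\langle k\rangle^{\,1-\alpha/(\gamma-2)} . \label{median}
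\end{equation}
\emph{In this range, for $G<G_c$ and $\theta=0$, uniformly in $t$ as $d\to\infty$, both overlaps tend to $1$ at even times, while at odd times}
\[
\mu(t)\to2\Pr(GY<1)-1,\qquad m(t)\to\E\{\kappa^{-1}\sgn(1-GY)\}.
\]

As an example, take $\gamma=3$ and $\alpha=2$. In law, $\kappa=1/(2U)$ and $S=\pi/(2z^2)$, with $U$ uniform on $(0,1)$ and $z$ standard normal. The median $a^2$ of $Uz^2$ solves
\[
(1+a^2)\Pr(z>a)-a\,e^{-a^2/2}/\sqrt{2\pi}=1/4,
\]
whose root is $a\approx0.405$. Then $1-\Phi_c=16a^2/(\pi\langle k\rangle)\approx0.84/\langle k\rangle$. With the natural cutoff, Eq.~(\ref{phi0}) gives instead a value of order $N^{-1/2}$.

The scale in Eq.~(\ref{median}) does not depend on the order of limits. If $\Pr(GY>1/2)<1/16$ and $d$ is large, Eq.~(\ref{keep}) with $\eta=1/2$ shows that a large finite network retains the pattern forever, with probability tending to one.

It is also possible to follow the dynamics at any temperature and on both sides of the threshold. The order parameter is then a function, $u_t(w)$ for $w\ge0$, which describes the local overlap around a node of weight $w$. Given $\kappa$, let $\Pi$ be a Poisson process with a mean of $\kappa(G/x)^\lambda$ points above $x$. Starting from $u_0\equiv1$, define
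\begin{equation}
u_{t+1}(w)=\E f\big(Z_t+w|u_t(w)|^\alpha-\kappa u_t(0)\big),\qquad Z_t=\sum_{w'\in\Pi}w'|u_t(w')|^\alpha. \label{map}
\end{equation}
The term $w|u_t(w)|^\alpha$ is the action of a hub on its own neighbors. It survives at infinite connectivity and has no counterpart in the averaged theory.

(V) \emph{For $2<\gamma<\alpha+2$, any $G>0$, any $\theta\ge0$ and each fixed $t$, as $d\to\infty$,}
\[
\mu(t)\to(-1)^tu_t(0),\qquad m(t+1)\to(-1)^{t+1}\E\{\kappa^{-1}f(Z_t-\kappa u_t(0))\}.
\]

To see this, write $\psi_t(y)=\E f(Z_t+y-\kappa u_t(0))$, so that $u_{t+1}(w)=\psi_t(w|u_t(w)|^\alpha)$. For $\theta>0$, the functions $\psi_t$ and $u_t$ are continuous by induction.

For $\theta=0$, assume that $u_t$ is continuous and nonzero on some interval $(0,x)$. Given $\kappa$, the variable $Z_t$ is then a driftless, positive, infinitely divisible variable with infinite L\'evy measure. Such a law has no atoms and has support $[0,\infty)$ \cite{Sato}. So $\psi_t$ and $u_{t+1}$ are continuous. If $\psi_t(0)\ne0$, then $u_{t+1}$ is nonzero near the origin. If $\psi_t(0)=0$, then $u_t(0)>0$, and the support property gives $\psi_t(y)>0$ for $y>0$. In both cases the assumption passes to $t+1$.

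We now prove by induction that $\mu(t)\to(-1)^tu_t(0)$ and that, for each $x>0$, $r_j(t)-(-1)^tu_t(w_j)\to0$ in probability at all $x$-hubs. Both statements hold at $t=0$. Assume them at time $t$, and set
\[
V_i=\sum_j\epsilon_{ij}w_j|u_t(w_j)|^\alpha-\kappa_iu_t(0),
\]
which depends only on degrees. By (III), Eq.~(\ref{tree}) and the bound on small weights, $H_o(t)+(-1)^tV_o\to0$ in probability. The Poisson limit gives $V_o\to Z_t-\kappa u_t(0)$ in law, jointly with $\kappa_o\to\kappa$. At $\theta=0$ this limit has no atom at zero. Hence
\[
\phi_i=\big|f(H_i(t))-(-1)^{t+1}f(V_i)\big|
\]
tends to zero in probability at the root. This gives the stated limits of $\mu(t+1)$ and $m(t+1)$.

For an $x$-hub $j$, the overlap $r_j(t+1)$ has conditional mean $(Af(H(t)))_j$ and conditional variance at most $1/k_j$. By Eq.~(\ref{transfer}), this mean differs from $(-1)^{t+1}(Af(V))_j$ by $o(1)$ in probability. Given $k_j$, the values $V_l$ at the children of $j$ are independent and identically distributed. Each equals $w_j|u_t(w_j)|^\alpha$ plus a variable that converges in law to $Z_t-\kappa u_t(0)$. The law of large numbers then gives $(Af(V))_j-u_{t+1}(w_j)\to0$. The convergence is uniform in $w_j$, because bounded monotone functions that converge to the continuous function $\psi_t$, and share its limit $1$ at infinity, converge uniformly on $[0,\infty)$. This closes the induction and proves (V).

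Three consequences can be read from the map. In this discussion $\mu(t)$ stands for its limit $(-1)^tu_t(0)$.

First, $G_c$ is a true change of behavior at $\theta=0$. For $G>G_c$ we have $u_1(0)>0$, and the support property gives $\mu(2)<1$. So the pattern is no longer restored at the second step, as it is for every $G<G_c$. Also, $u_t(0)\le0$ implies $u_{t+1}\equiv1$ and $u_{t+2}(0)=u_1(0)>0$. Above $G_c$, therefore, $\mu$ never keeps one strict sign for four consecutive steps.

Second, the threshold is stable under weak noise. Since $0\le Z_t\le Z_0=\kappa GY$, we have
\[
\mu(t+1)\ge F_1(\mu(t))\ \ (t\text{ even}),\qquad\mu(t+1)\ge F_0(\mu(t))\ \ (t\text{ odd}),
\]
where $F_1(y)=\E f(\kappa y-Z_0)$ and $F_0(y)=\E f(\kappa y)$ are nondecreasing. For $G<G_c$, choose $y<1$ with $\Pr(GY<y)>1/2$. As $\theta\to0$, $F_1(y)$ has a positive limit and $F_0(F_1(y))\to1$. The map thus retains the pattern for all small $\theta$. For $G>G_c$ and small $\theta$, we have $\mu(1)<0$.

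Third, strong fatigue produces complete oscillation. Fix $y\in(0,1)$. If $u_t\ge y$ everywhere, then $u_{t+1}\ge\E f(\kappa(y^\alpha GY-1))$, which exceeds $y$ for large $G$. In that case $(-1)^t\mu(t)\ge y$ for all $t$. At $\theta=0$, the whole passage from nearly perfect memory to nearly perfect oscillation therefore takes place on the scale of Eq.~(\ref{median}).

The qualitative conclusion of Ref.~\cite{JMT} survives on quenched networks. The exponent in Eq.~(\ref{median}) becomes more negative as $\gamma$ decreases toward $2$, so broader wiring does need less fatigue. The gain, however, is set by the mean degree and not by the size of the network, because the largest hubs dominate $\langle k^{\alpha+1}\rangle$ but are adjacent to few nodes. Our results concern one stored pattern and parallel updating. The sharp constant in Eq.~(\ref{median}) is proved with $N\to\infty$ taken before $t\to\infty$, and at positive temperature the map is proved for each fixed time. We have not determined whether Eq.~(\ref{map}) has chaotic attractors, or how oscillating hubs affect hopping among several patterns.

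\begin{thebibliography}{99}
\bibitem{note1} Give each half-edge of node $i$ the value $y_i=\kappa_i^\alpha-[X]$. These $L$ values sum to zero, and $X_i-[X]$ is their average over the partners of the half-edges of $i$. The value at one partner has mean square at most $2[y^2]$. Two half-edges of $i$ are paired together with probability $1/(L-1)$. Otherwise their partners are a uniform ordered pair of other half-edges, and the products over all such pairs sum to at most $4y_i^2$. The mean product is thus at most $y_i^2/(L-1)+4y_i^2/\{(L-1)(L-3)\}$. Hence $\E(X_i-[X])^2\le2[y^2]/k_i+O(y_i^2/L)$. Finally, $[1/k]=1/d$ and $[y^2]\le\langle\kappa^{2\alpha+1}\rangle$.
\bibitem{note2} We use the limiting value of $d$ in Eq.~(\ref{field}). The state $s_i(t)$ depends only on the graph and the independent update noise within distance $2t$ of $i$. Local convergence in probability therefore applies to it. Convergence of the mean degree makes the weights $k_i$ uniformly integrable, so weighted averages of bounded local quantities converge in probability as well.
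\end{thebibliography}

\end{document}
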